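# Commuting tuples in compact Lie groups at primes dividing the order of the Weyl group once

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and results

Let $G$ be a compact connected Lie group of rank $r$, with maximal torus $T$ and Weyl group $W$. Let $X=\operatorname{Hom}(\mathbb Z^n,G)_1$ be the component of the trivial homomorphism. It consists of the $n$-tuples that lie in a common maximal torus.

**Known results.** Baird [B] proved that $H^*(X)\cong H^*(G/T\times T^n)^W$ over fields whose characteristic does not divide $|W|$. In particular, there is no $p$-torsion for $p\nmid |W|$. Ramras and Stafa [RS] deduced the rational Poincaré polynomial
$$P_G(t)=\frac{\prod_i(1-t^{2d_i})}{|W|}\sum_{w\in W}\frac{\det(1+tw)^n}{\det(1-t^2w)},$$
where the $d_i$ are the degrees of $W$. For $n\ge2$, Gritschacher and Hone [GH] proved that $p$-torsion exists for every $p$ dividing $|W|$. This had been conjectured, and partly proved, by Kishimoto and Takeda [KT].

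To my knowledge, the cohomology at such primes has been computed in all degrees and for all $n$ only in rank one [BJS, C, TS]. Adem, Gómez and Gritschacher [AGG] record the case $G=U(m)$ as unknown. For $n=2$, the integral equivariant cohomology for $U(m)$ is computed in [G].

**What is new.** We relax Baird's hypothesis $p\nmid|W|$ to $p^2\nmid|W|$, for every $G$ and every $n$.

> **Main Theorem.** Suppose that $p$ divides $|W|$ exactly once. Then the $p$-primary torsion of $H^*(X;\mathbb Z)$ is killed by $p$, and it is given in every degree by Theorems A and B below.

This determines the $p$-local cohomology groups. If $\tau(t)$ is the Poincaré polynomial of the $p$-torsion, then the mod $p$ Poincaré polynomial of $X$ is $P_G+(1+t^{-1})\tau$. We do not treat primes with $p^2\mid |W|$, or the non-equivariant ring structure.

From now on $p$ divides $|W|$ exactly once, and $q=2p-2$. Coefficients are the $p$-adic integers $\mathbb Z_p$ unless stated otherwise. We write $M\langle d\rangle$ for $M$ with degrees raised by $d$, and put $S=H^*(BT)$ and $\Lambda=H^*(T^n)$.

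**Lemma 1.** One of the following holds.

* *Exceptional case.* $G=G_1\times G'$, where $p\nmid|W(G')|$ and $G_1$ is $SU(p)$, $PU(p)$, or $G_2$ with $p=3$.
* *Regular case.* $H^*(G)$ is torsion-free, and there is a Levi subgroup $L\supset T$ with $[L,L]\cong SU(p)$ and connected centre $Z$. Its Weyl group $\Sigma\cong\Sigma_p$ has normalizer $\Sigma\times\Omega$ in $W$. Up to isogenies of degree prime to $p$, we have $L=U(p)\times T_0$. The group $\Omega$ preserves both factors of $T=(S^1)^p\times T_0$ and acts on the first by $\pm1$.

### The regular case

Let $E=H^*((S^1)^n)$, with monomial basis $e_I$ for $I\subset\{1,\dots,n\}$. Put $k(I)=\lfloor|I|/2\rfloor$, $S_0=H^*(BT_0)$ and $\Lambda_0=H^*(T_0^n)$. Then
$$S=\mathbb Z_p[x_1,\dots,x_p]\otimes S_0,\qquad \Lambda=E^{\otimes p}\otimes\Lambda_0,\qquad H^*(Z^n)=E\otimes\Lambda_0 .$$
Let $c_i$ be the elementary symmetric functions of the $x_j$, and write $a=c_{p-1}$, $b=c_p$. Define
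$$R=S^\Sigma/(p,c_1,\dots,c_{p-2})=\mathbb F_p[a,b]\otimes S_0,\qquad \mathcal R=R\otimes E\otimes\Lambda_0,$$
$$J=\bigoplus_I a^{k(I)+1}R\,e_I\,\Lambda_0,\qquad D=(a\mathcal R/J)^\Omega .$$
For $z\in(S\otimes\Lambda)^\Sigma$, let $\mu(z)\in\mathcal R$ be the class of its restriction to $Z^n$. Let $z_I$ be the coefficient of $e_I^{\otimes p}$ in $z$, and put
$$\lambda(z)=\sum_{|I|\text{ even}}a^{k(I)}z_Ie_I\in\mathcal R .$$
We will see that $\lambda-\mu$ takes values in $a\mathcal R$ and defines an $S^W$-linear map
$$\Theta=\lambda-\mu:(S\otimes\Lambda)^W\to D .$$

**Theorem A.** In the regular case:

1. There is an exact sequence
$$0\to(\operatorname{coker}\Theta)\langle1\rangle\to H_G^*(X)\to(S\otimes\Lambda)^W\xrightarrow{\Theta}D.$$
So $H^*_G(X)$ modulo torsion is the subring $\ker\Theta$ of Baird's ring of invariants.
2. With outer subscripts denoting internal degree,
$$\operatorname{tors}H^i(X)\cong(\operatorname{coker}\Theta\otimes_{S^W}\mathbb Z_p)_{i-1}\oplus\bigoplus_{s\ge1}\operatorname{Tor}^{S^W}_s(D,\mathbb Z_p)_{i+s-1}.$$

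### The exceptional case

By the Künneth theorem we may take $G=G_1$. Write $(1+x+\dots+x^{p-1})^n=\sum_j g_jx^j$. For $A\subset\{1,\dots,p-2\}$ put $d_A=\sum_{i\in A}(2i-1)$ and
$$f_{j,A}=t^{q+d_A}\Big(\mathbf 1_{j+|A|\ge q}\;t^{q\lfloor(j+|A|)/q\rfloor}+\mathbf 1_{j+|A|>q}\;t\Big).$$

**Theorem B.** Let $\delta(j,A)\in\{0,1\}$ be the parity of $j+|A|$. Then
$$\tau_{SU(p)}=\sum_{j,A}g_jf_{j,A},\qquad \tau_{G_2}=\sum_{j,A}g_j\,t^{6\delta(j,A)}f_{j,A}\quad(p=3),$$
$$\tau_{PU(p)}=\sum_{j\ge1}\sum_Ag_j\,t^{2j+d_A+q+q\lfloor(|A|-j)/q\rfloor}.$$

### Unitary groups

Let $p\le m<2p$. Put $\nu=1$ if $m\le2p-2$, $\nu=2$ if $m=2p-1$ and $p$ is odd, and $\nu=3$ if $(p,m)=(2,3)$. Let $\Pi=\prod(1+t^{2i-1})$, the product over $m-p<i\le m$ with $i\ne p,\ \nu(p-1)$.

**Theorem C.** For $G=U(m)$ the map $\Theta$ is onto, so $H_G^*(X)\cong\ker\Theta$ is torsion-free for all $n$. With $k=\lfloor j/2\rfloor$,
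$$\tau=P_{U(m-p)}(t)\sum_{j=2}^n\binom nj t^{j+q}\,\frac{1-t^{q\min(k,\nu)}}{1-t^q}\Big(t^{q\max(k,\nu)}\Pi+t(\Pi-1)\Big).$$
For $SU(m)$ with $p<m<2p$, divide this by $(1+t)^n$.

In particular, we obtain **all integral cohomology groups of $\operatorname{Hom}(\mathbb Z^n,G)$ for $G=U(2)$, $U(3)$ and $SU(3)$, for every $n$.** For example, the torsion of $H^i(\operatorname{Hom}(\mathbb Z^2,SU(3));\mathbb Z)$ is $\mathbb Z/3$, $\mathbb Z/3$, $(\mathbb Z/3)^3$, $\mathbb Z/2$ for $i=6,8,9,10$ respectively, and is zero otherwise. In §7 we use Theorem C to answer a question of [AGG] in the negative.

**Method.** We start from Baird's desingularization and correct it along the locus where its fibres are not acyclic. For $U(p)$, isolating this locus is an idea used in [AGG] and [GH], and Guerra and Jana [GJ] computed the mod $p$ cohomology of the fibre.

## 2. A long exact sequence

### Proof of Lemma 1

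Exactly one simple factor $G_1$ has Weyl group of order divisible by $p$. Its type is one of the following:

* $A_{m-1}$ with $p\le m<2p$;
* $B_m$, $C_m$ or $D_m$ with $p$ odd and $p\le m<2p$;
* $G_2$ ($p=3$), $E_6$ ($p=5$), $E_7$ ($p=5,7$) or $E_8$ ($p=7$).

Write $G=G_1G'$, where $G'$ is the identity component of the centralizer of $G_1$. Put $\Gamma=\pi_1(T)\otimes\mathbb Z_{(p)}$.

If $G_1=G_2$, or if $G_1$ has type $A_{p-1}$ and $G_1\cap G'=1$, we are in the exceptional case. If $G_1$ has type $A_{p-1}$ and $G_1\cap G'\neq1$, then $G_1=SU(p)$, and $L=G_1T$ has connected centre $T\cap G'$.

In all other cases let $L$ be the Levi subgroup of a subdiagram $A_{p-1}$. The Cartan matrix of $G_1$ has determinant prime to $p$. So its $p$-local coroot and coweight lattices agree and form a direct summand $\Gamma_1$ of $\Gamma$. Hence $[L,L]$ is simply connected and $Z$ is connected.

In the non-exceptional cases $\pi_1G$ has no $p$-torsion. By Borel's list [Bo], a simply connected simple group has $p$-torsion only if $p^2$ divides the order of its Weyl group. So $H^*(G)$ is torsion-free.

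For $p$ odd, $\operatorname{Aut}(A_{p-1})=\Sigma_p\times\{\pm1\}$. Let $\Omega\subset N_W(\Sigma)$ be the preimage of $\{\pm1\}$, and let $\epsilon:\Omega\to\{\pm1\}$ be the resulting character. For $p=2$ we have $W=\Sigma_2$ or $\Sigma_3$, and $\Omega=1$.

Let $\alpha_1,\dots,\alpha_{p-1}$ be the simple roots of $L$. As $Z$ is connected, there is $\ell_1\in\Gamma$ with $\alpha_i(\ell_1)=\delta_{i1}$. By averaging, we may assume that $\Omega$ acts on $\ell_1$ by $\epsilon$. Put $\ell_{i+1}=\ell_i-\alpha_i^\vee$. The vector
$$\textstyle\sum\ell_i=p\ell_1-\sum(p-i)\alpha_i^\vee\in\Gamma^\Sigma$$
is not divisible by $p$, because the $\alpha_i^\vee$ span a direct summand. So it has an $\Omega$-stable complement $\Gamma_0$ in $\Gamma^\Sigma$. Then $\Gamma=\bigoplus_i\mathbb Z_{(p)}\ell_i\oplus\Gamma_0$, which gives the isogenies. ∎

If $G_1$ is not of type $A_{p-1}$, we can carry out this construction inside $\Gamma_1$. Then the $x_i$ lie in the span of the roots of $G_1$. In classical types we can use the standard coordinates.

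### Two group-theoretic facts

In the exceptional cases $G=SU(p)$ or $PU(p)$, put $L=G$ and $\Omega=1$. For $G_2$, put $L=SU(3)$ and $\Omega=\{\pm1\}$. In all cases let $Z=Z(L)$, $F=Z^n$, $N=N_L(T)$, $\Sigma=N/T$ and $W'=N_W(\Sigma)=\Sigma\times\Omega$. Let $P\subset\Sigma$ have order $p$.

(i) *$\Sigma$ is the only $W$-conjugate of $\Sigma$ containing $P$.*

(ii) *If $C\supset T$ is closed and connected and $W_C\supset P$, then $C\supset L$.*

When $L$ is a Levi subgroup, $\Sigma$ is the pointwise stabilizer of $\mathfrak t^P$, which gives (i). The pointwise stabilizer of $\mathfrak t^P$ in $W_C$ is a reflection subgroup of $\Sigma$ containing a $p$-cycle. So it equals $\Sigma$, which gives (ii). For $G_2$, use that $W'=W$ and that the short roots generate the root system under addition.

### Transfers

Let $W_1$ act freely on a space $M$, where $\Sigma\subset W_1\subset W$. The index of $\Sigma$ is prime to $p$. So restriction $H^*(M/W_1)\to H^*(M/\Sigma)$ is injective, and the transfer in the other direction is onto. By (i), the double coset formula reads
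$$\operatorname{res}\operatorname{tr}(y)=\sum_{\omega\in\Omega\cap W_1}\omega y+\sum_g u_g\operatorname{tr}_1^\Sigma(g\bar y).\tag{1}$$
Here $\bar y$ is the pullback of $y$ to $M$, the $u_g$ are units, and $g$ runs over the double cosets outside $W'$. This also holds mod $p$.

Suppose $H^*(M)$ is torsion-free. Then the torsion of $H^*(M/\Sigma)$ is the kernel of pullback to $M$. It is killed by $p$ and by multiplication with any transfer from $M$. By (1),
$$\operatorname{tors}H^*(M/W_1)\cong(\operatorname{tors}H^*(M/\Sigma))^{\Omega\cap W_1}.\tag{2}$$

The manifold $L/N$ is rationally acyclic and has Euler characteristic $1$. For closed connected $C$ with $L\subset C\subset G$, the space $C/L$ has only even cells. The Becker–Gottlieb transfer therefore gives
$$H^*(C/N)=H^*(C/L)\oplus\operatorname{tors}H^*(C/N).\tag{3}$$

Put $\mathcal H=H^*(G/N)/H^*(G/L)$, an $\mathbb F_p$-vector space. Let $\mathcal H_{\mathbb F_p}$ be the analogous quotient with $\mathbb F_p$ coefficients, and let $\mathcal H_G=H^*(BN)/H^*(BL)$. Put
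$$Y=G/T\times_WT^n,\qquad Y_L=G/T\times_\Sigma T^n.$$
Restriction to $G/N\times F$ defines maps
$$\rho_L:H^*(Y_L)\to\mathcal H\otimes H^*F,\qquad \rho=\rho_L\circ\operatorname{res}:H^*(Y)\to(\mathcal H\otimes H^*F)^\Omega.$$

**Proposition 2.** There is a long exact sequence
$$\cdots\to H^*(X)\to H^*(Y)\xrightarrow{\rho}(\mathcal H\otimes H^*F)^\Omega\to H^{*+1}(X)\to\cdots.$$
The same holds mod $p$, and $G$-equivariantly with $\mathcal H_G$ in place of $\mathcal H$.

*Proof.* Conjugation maps the double mapping cylinder of
$$Y\leftarrow G/N\times_\Omega F\to G/L\times_\Omega F$$
equivariantly onto $X$. All these spaces are compact. By the Vietoris–Begle theorem and Mayer–Vietoris, it suffices to show that the fibres are acyclic.

Let $t\in T^n$, and let $C$ be the identity component of its centralizer. The fibre of $Y$ over $t$ is the space $(C/T)/W_C$ of maximal tori of $C$. The fibre of $G/L\times_\Omega F$ is the space of conjugates of $L$ contained in $C$. The middle fibre is the space of such conjugates together with a maximal torus.

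If $p\nmid|W_C|$, the first fibre is acyclic [B] and the other two are empty.

Otherwise, by (ii), we may conjugate so that $L\subset C$. All conjugates of $L$ in $C$ are then $C$-conjugate, by conjugacy of maximal tori, Sylow's theorem in $W_C$, and (i). With $\Omega_C=\Omega\cap W_C$, the three fibres are
$$(C/T)/W_C\leftarrow(C/N)/\Omega_C\to(C/L)/\Omega_C.$$
The left space is rationally acyclic. By (2), its reduced cohomology maps isomorphically onto the torsion in the cohomology of the middle space. By (3), the cohomology of the right space maps isomorphically onto a complement. So the double mapping cylinder is acyclic. ∎

The target of $\rho$ is killed by $p$, so we obtain
$$0\to(\operatorname{coker}\rho)\langle1\rangle\to\operatorname{tors}H^*(X)\to\ker(\rho|_{\rm tors})\to0.\tag{4}$$
Both ends are killed by $p$. Let $\beta$ denote the integral Bockstein.

**Splitting criterion.** Suppose that $\ker(\rho|_{\rm tors})$ is spanned by classes $\beta y$ with $y\in H^*(Y;\mathbb F_p)$ and $\rho(y)=0$. Then (4) splits.

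Indeed, such a $y$ lifts to $X$. The Bockstein of that lift is a lift of $\beta y$ killed by $p$.

## 3. The module $\mathcal H$ in the regular case

Let $v\in H^q(\Sigma)$ be the $(p-1)$st Chern class of the permutation representation. Let $\chi\in H^{p-1}(\Sigma;\mathrm{sgn})$ be the twisted Euler class of $\mathbb R^p/\mathbb R$. Recall that
$$H^*(\Sigma)=\mathbb Z_p[v]/(pv),\qquad H^*(\Sigma;\mathrm{sgn})=\chi\,\mathbb F_p[v],\qquad\chi^2=\pm v.$$
Let $\eta\in H^{q-1}(\Sigma;\mathbb F_p)$ satisfy $\beta\eta=v$.

In §§3–4 we assume the regular case. By [Bo], $H^*(BG)=S^W$ is polynomial on $r$ generators, and the maps $S\to H^*(G/T)$ and $S^\Sigma\to H^*(G/L)$ are onto. Isogenies of degree prime to $p$ do not change the cohomology of $BT$, $BN$, $BL$, $T^n$ or $F$. So we may compute these using $U(p)\times T_0$.

The first lemma is a version of the classical calculation for wreath products.

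**Lemma 3.**

1. As $S^\Sigma$-modules, $H^*(BN)=S^\Sigma\oplus Rv$ and $H^*(BN;\mathbb F_p)=S^\Sigma/p\oplus R\eta\oplus Rv$. Here $Rv$ and $R\eta$ are free of rank one over $R$.
2. The quotient map $S^\Sigma\to R$ extends to a ring map $\lambda_0:H^*(BN)\to R$ that sends $v$ to $a$ and kills transfers from $BT$.
3. The class $c_{p-1}-v$ is a transfer from $BT$.

*Proof.* The $\Sigma$-module $S$ is the sum of the trivial module $\mathbb Z_p[c_p]\otimes S_0$ and modules induced from proper Young subgroups. The latter are projective. So the spectral sequence $H^*(\Sigma;S)\Rightarrow H^*(BN)$ is concentrated in even degrees. It follows that $H^*(BN)$ is the sum of $S^\Sigma$ and the torsion ideal $v\mathbb F_p[v,c_p]\otimes S_0$. By the Bockstein sequence, the kernel of restriction to $BT$ mod $p$ is $\{\eta,v\}\mathbb F_p[v,c_p]\otimes S_0$.

Now restrict mod $p$ to $S^1\times P\times T_0\subset N$, where $S^1$ is the group of scalars and $P$ consists of permutation matrices. Let $x$ and $u$ be the degree-two generators for $S^1$ and $P$. The total Chern class becomes
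$$\prod_{i\in\mathbb F_p}(1+x+iu)=1-u^{p-1}+(x^p-xu^{p-1}),$$
and $v$ becomes $-u^{p-1}$. So the image of $H^*(BN)$ is a copy of $R$, and the restriction is injective on the two ideals above. This proves (1) and defines $\lambda_0$.

The mod $p$ transfer from $S^1\times T_0$ to $S^1\times P\times T_0$ is zero, because restriction in the other direction is onto. This gives (2).

Finally, $c_{p-1}-v$ and the transfer of $x_1\cdots x_{p-1}/(p-1)!$ have the same restriction to $BT$, and both are killed by $\lambda_0$. So they are equal. ∎

We identify $\mathcal H_G=Rv$ with $aR$. The class of $z\in H^*(BN)$ then corresponds to $\lambda_0(z)$ minus the image of $z|_{BT}$ in $R$.

The bundles $\pi:BN\to BL$ and $\pi:G/N\to G/L$ have vertical orientation system $\mathrm{sgn}$. Let $\pi_!$ denote integration along the fibre. Let $\phi\in H^*(BN;\mathrm{sgn})$ be the transfer of $x_1^{p-1}x_2^{p-2}\cdots x_{p-1}$. It restricts on $BT$ to the Vandermonde determinant, and it satisfies $\pi_!\phi=\pm1$ and $\chi\phi=0$. Thus
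$$H^*(G/N;\mathrm{sgn})=\phi H^*(G/L)\oplus\mathcal N,\qquad\mathcal N=\ker\pi_!.$$
Define $\mathcal N_{\mathbb F_p}$ in the same way with coefficients mod $p$.

**Lemma 4.** The map $z\mapsto[\chi z]$ gives isomorphisms $\mathcal N\cong\mathcal H$ and $\mathcal N_{\mathbb F_p}\cong\mathcal H_{\mathbb F_p}$.

*Proof.* Consider the spectral sequence $H^*(\Sigma;S\otimes\mathrm{sgn})\Rightarrow H^*(BN;\mathrm{sgn})$. It is generated over $S^\Sigma[v]$ by the permanent cycles $\phi$ and $\chi$. Hence
$$H^*(BN;\mathrm{sgn})=\phi S^\Sigma\oplus\big(\chi\mathbb F_p[v,c_p]\otimes S_0\big).$$
So $(\pi_!,[\chi\,\cdot\,])$ maps this group isomorphically onto $H^*(BL)\oplus\mathcal H_G$.

This map is induced by a map of bounded complexes of sheaves on $BL$,
$$\mathbf R\pi_*\mathrm{sgn}\to\mathbb Z_p[-\dim L/N]\oplus\operatorname{Cone}(\mathbb Z_p\to \mathbf R\pi_*\mathbb Z_p)[p-1].$$
The cone of this map has zero hypercohomology. Its cohomology sheaves are constant, since $BL$ is simply connected. A lowest nonzero cohomology sheaf would contribute to hypercohomology, so the cone is zero. Now pull back to $G/L$, and also reduce mod $p$. ∎

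**Proposition 5.** There is an $\Omega$-equivariant isomorphism of $S^\Sigma$-modules
$$\mathcal H\cong\bigoplus_s\operatorname{Tor}_s^{S^W}(aR,\mathbb Z_p)\langle-s\rangle,$$
under which $\mathcal H_G\to\mathcal H$ is the projection onto $\operatorname{Tor}_0$. Moreover, $\beta:\mathcal H_{\mathbb F_p}\to\mathcal H$ has an $S^\Sigma$-linear section.

*Proof.* Write $\operatorname{Tor}_s(M)$ for $\operatorname{Tor}^{S^W}_s(M,\mathbb Z_p)$. This is the Koszul homology of $M$ on the generators of $S^W$. The Eilenberg–Moore spectral sequences of the pair $(BL,BN)$ over $BG$ are
$$\operatorname{Tor}(Rv)\Rightarrow\mathcal H,\qquad\operatorname{Tor}(R\eta)\oplus\operatorname{Tor}(Rv)\Rightarrow\mathcal H_{\mathbb F_p}.$$
Reduction mod $p$ is the evident inclusion on $E_2$. The ring $R$ is polynomial of dimension $r-p+2$ and finite over $S^W/p$. By Auslander–Buchsbaum, $\operatorname{Tor}_s=0$ for $s>p-2$.

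We use Galois symmetry, as in Sullivan's construction of unstable Adams operations. The complexifications of $T\subset N\subset L\subset G$ have split forms over $\mathbb Q$, in which $W$ is represented by rational points. By étale comparison [F], the $\mathbb F_p$-cochains of the classifying spaces and homogeneous spaces involved are naturally equivalent to the étale cochains of the corresponding simplicial schemes over $\overline{\mathbb Q}$.

Thus $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on the mod $p$ spectral sequence and its abutment. The action respects products, $\Omega$ and the mod $p$ Bockstein. It fixes $\eta$ and $v$, which come from the constant group $\Sigma$. On $H^2(BT;\mathbb F_p)$ it is the inverse cyclotomic character. Choose an element $\sigma$ that acts there by a generator $\zeta$ of $\mathbb F_p^\times$.

Say that a class of total degree $i$ in the generalized $\zeta^w$-eigenspace of $\sigma$ has *defect* $2w-i\in\mathbb Z/q$. Multiplication by $S^\Sigma$ preserves defect, and differentials lower it by $1$. The group $\operatorname{Tor}_s(Rv)$ has defect $s$, and $\operatorname{Tor}_s(R\eta)$ has defect $s+1$.

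The differential $d_h$ lowers $s$ by $h$, and can be nonzero only for $2\le h\le p-2$. So the only possible nonzero component is $d_2:\operatorname{Tor}_s(Rv)\to\operatorname{Tor}_{s-2}(R\eta)$. It vanishes by comparison with the integral spectral sequence. Hence both sequences collapse.

The group $\mathcal H$ embeds in $\mathcal H_{\mathbb F_p}$ as the image of the mod $p$ Bockstein. It is therefore $\sigma$-stable, and its associated graded is $\operatorname{Tor}(Rv)$. So its part of defect $s$ maps isomorphically onto $\operatorname{Tor}_s(Rv)$. This proves the first assertion.

Likewise, the part of defect $s+1$ in the $s$th filtration step of $\mathcal H_{\mathbb F_p}$ maps isomorphically onto $\operatorname{Tor}_s(R\eta)$. The sum of these parts is a submodule complementary to $\mathcal H=\ker\beta$. This gives the section. ∎

## 4. Proof of Theorem A

### The cohomology of $Y_L$

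Let $U_I\in H^{p|I|}_\Sigma(T^n;\mathrm{sgn}^{|I|})$ be the pullback of the equivariant Poincaré dual of the identity in $((S^1)^I)^p$. Non-equivariantly it is $e_I^{\otimes p}$. Its restriction to $F$ is $e_I$ times the Euler class of $\mathbb R^I\otimes(\mathbb R^p/\mathbb R)$. Thus
$$U_I|_F=e_Iv^{k(I)}\quad(|I|\text{ even}),\qquad U_I|_F=\pm e_Iv^{k(I)}\chi\quad(|I|\text{ odd}).\tag{5}$$

The other monomials in $E^{\otimes p}$ span a projective $\Sigma$-module. That summand and the classes $U_I$ give an isomorphism $H^*(T^n)\simeq C^*(T^n)$ in the derived category of $\mathbb Z_p\Sigma$. So, for a principal $\Sigma$-bundle $\tilde B\to B$,
$$H^*(\tilde B\times_\Sigma T^n)=\bigoplus_IU_I\,H^*(B;\mathrm{sgn}^{|I|})\,\Lambda_0\ \oplus\ Q.\tag{6}$$
Here $Q$ consists of transfers from $\tilde B\times T^n$ and injects into the cohomology of that space. The same holds after twisting by $\mathrm{sgn}$.

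### The equivariant statement

Equivariantly, $\rho_L=\tilde\lambda-\tilde\mu$ is a difference of two ring maps $H_G^*(Y_L)\to\mathcal R$. The first restricts to $F$ and applies $\lambda_0$. The second restricts to $BT\times T^n$ and applies $\mu$.

Take $B=BN$ in (6). By (5) and the calculations in Lemmas 3 and 4, $\rho_L$ maps the torsion of $H_G^*(Y_L)$ isomorphically onto $J$.

Every $z\in(S\otimes\Lambda)^\Sigma$ is the sum of $\sum_{|I|\text{ even}}z_Ie_I^{\otimes p}$ and a norm. Indeed, invariants of projective modules are norms, and so are the invariants of $S\otimes\mathrm{sgn}$. So $z$ has a lift
$$\tilde z=\sum_{|I|\text{ even}}z_IU_I+(\text{a transfer}).$$
By (5) and Lemma 3(2), $\rho_L(\tilde z)=\lambda(z)-\mu(z)$. In particular, this difference lies in $a\mathcal R$.

Applying the transfer to $Y$ shows that $H^*_G(Y)/\mathrm{tors}=(S\otimes\Lambda)^W$. By (2), $\rho$ maps $\operatorname{tors}H_G^*(Y)$ isomorphically onto $J^\Omega$, and it induces $\Theta$ on the quotients. So $\rho$ and $\Theta$ have isomorphic kernels and cokernels. Proposition 2 now gives part (1).

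### The two ends of (4)

Put $V_I=U_I\chi$ for $|I|$ even and $V_I=U_I$ for $|I|$ odd. By (6) and Lemma 4,
$$\operatorname{tors}H^*(Y_L)=\bigoplus_IV_I\,\mathcal N\,\Lambda_0 .$$
Multiplication by $\chi$ kills transfers, so $v\chi=a\chi$ by Lemma 3(3). Therefore
$$\rho_L(V_Iz\gamma)=\pm a^{k(I)}[\chi z]\,e_I\gamma\qquad(z\in\mathcal N,\ \gamma\in\Lambda_0).\tag{7}$$
The same formula holds for $z\in\mathcal N_{\mathbb F_p}$.

By Proposition 5 and (2), formula (7) identifies $\rho|_{\rm tors}$ with the map
$$\bigoplus_s\operatorname{Tor}_s(J^\Omega)\langle-s\rangle\to\bigoplus_s\operatorname{Tor}_s((a\mathcal R)^\Omega)\langle-s\rangle$$
induced by inclusion. The long exact Tor sequence gives an isomorphism of graded vector spaces
$$\ker(\rho|_{\rm tors})\oplus\operatorname{coker}(\rho|_{\rm tors})\langle1\rangle\cong\bigoplus_{s\ge0}\operatorname{Tor}_s(D)\langle1-s\rangle .$$

By (3), (6) and Lemma 4, $H^*(Y_L)$ is spanned by its torsion and the image of $H^*_G(Y_L)$. By transfer, the same is true of $Y$. So $\operatorname{coker}\rho$ is obtained from $\operatorname{coker}(\rho|_{\rm tors})$ by dividing the summand $\operatorname{Tor}_0(D)$ by the image of $\Theta$. Hence the direct sum of the two ends of (4) is the group stated in part (2).

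### The splitting of (4)

It remains to show that (4) splits, that is, that $p$ kills $\operatorname{tors}H^*(X)$. For this we may use the coordinates chosen after the proof of Lemma 1.

By (7), $\ker(\rho_L|_{\rm tors})$ is spanned by the classes $x=V_Iz\gamma$ with $|I|\ge2$ and $a^{k(I)}z=0$. Lemma 4 and Proposition 5 provide $z'\in\mathcal N_{\mathbb F_p}$ with $\beta z'=z$ and $a^{k(I)}z'=0$. Then $y=V_Iz'\gamma$ satisfies $\beta y=\pm x$ and $\rho_L(y)=0$.

By (1) and (2), the classes $\operatorname{tr}_\Sigma^W x$ span $\ker(\rho|_{\rm tors})$. To apply the splitting criterion we need $\rho(\operatorname{tr}_\Sigma^Wy)=0$. By (1), this holds if $W=W'$, which covers $G_1$ of type $A_{p-1}$. It also holds under the following condition.

(†) *Every $W$-translate of the image of $V_I$ in $\Lambda$ restricts to zero on $F$.*

For $|I|$ even, that image is zero. So assume that $|I|\ge3$ is odd. Let $\xi_h\in H^1(T)$ correspond to $x_h$. Up to sign, the image of $V_I$ is the product of the pullbacks of $\xi_1\cdots\xi_p$ along the projections $T^n\to T$ indexed by $I$.

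Suppose that $G_1$ has rank at most $2p-2$. The span of its roots then restricts on $Z$ to a module of rank at most $p-1$. So each $w(\xi_1\cdots\xi_p)$ restricts to zero, and (†) holds.

The remaining types are $B$, $C$ and $D$ of rank $2p-1$, with standard coordinates $\xi_1,\dots,\xi_{2p-1}$. Here we modify $V_I$. Let $U\in H^p_\Sigma(T;\mathrm{sgn})$ be the class $U_{\{1\}}$ for $n=1$. Let $U^\pm$ be its images under the $\Sigma$-equivariant automorphisms $\xi_h\mapsto\xi_h\pm\xi_{p+1}$ $(h\le p)$. The class $V_I$ is a product of $|I|\geq 3$ pullbacks of $U$. Define $V_I'$ by replacing one factor by $U^+$ and another by $U^-$.

Then $V_I'$ satisfies (†). To see this, let $w\in W$. At least two of $w\xi_1,\dots,w\xi_{p+1}$ lie in $\pm\{\xi_1,\dots,\xi_p\}$, so these two agree up to sign on $Z$. If both have index at most $p$, then $w(\xi_1\cdots\xi_p)$ restricts to zero. Otherwise one of the two classes $w\prod_{h\le p}(\xi_h\pm\xi_{p+1})$ does.

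The restriction $V'_I|_F$ is still $v^{k(I)}\chi$ times a class in $H^*F$. So the argument above applies to $x'=V'_Iz\gamma$ and $y'=V'_Iz'\gamma$. By (6) with $B=B\Sigma$,
$$U^\pm\in U+\chi H^1(T_0)+(\text{transfers}),$$
where the coefficient of $U$ is found by restricting to $(S^1)^p$. Transfers annihilate $z$, so $x'-x$ lies in the summands indexed by proper subsets of $I$. By induction on $|I|$, the classes $x'$ can replace the classes $x$ in the spanning set. The splitting criterion now applies. ∎

## 5. Proof of Theorem B and of the splitting in the exceptional case

Here $W=\Sigma\times\Omega$, so we can work with $Y_L$ and take $\Omega$-invariants at the end.

### A Tate spectral sequence

Let $Q^\bullet$ be a complete resolution by finitely generated free $\mathbb Z_p\Sigma$-modules, indexed so that $Q^{\ge0}\simeq\mathbb Z_p$. Then $Q^{\ge j}\simeq M_j[-j]$, where $M_j=\ker(Q^j\to Q^{j+1})$. Let $C$ be the cochain complex of a free $W$-cell structure on $G/T$. Put
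$$\Phi^j=(C\otimes Q^{\ge j})^\Sigma,\qquad\text{so that}\qquad H^*(\Phi^j)=H^{*-j}(G/N;M_j).$$
The $\Phi^j$ filter an acyclic complex. The associated spectral sequence is the multiplicative Tate spectral sequence
$$\hat E_2^{s,*}=\hat H^s(\Sigma;H^*(G/T))\Rightarrow0.$$

We have $H^*(G/T)=\mathbb Z_p[x_1,\dots,x_p]/(c_1,\dots,c_{p-1},b^\kappa)$, where $b=c_p$, with $\kappa=2$ for $G_2$ and $\kappa=1$ otherwise. The Tate cohomology of the polynomial ring is $\mathbb F_p[v^{\pm1},b]$.

Divide by the regular sequence $b^\kappa,c_1,\dots,c_{p-1}$, one element at a time. The first element acts injectively on Tate cohomology. Each $c_i$ with $i<p$ is a norm, so it acts as zero. Dividing by it therefore gives a free module over the previous Tate cohomology, with basis $1$ and a class $y_i$ of bidegree $(-1,2i)$. So $\hat E_2$ has basis
$$v^hy_Ab^\delta\qquad(h\in\mathbb Z,\ A\subset\{1,\dots,p-1\},\ 0\le\delta<\kappa),$$
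where $y_A=\prod_{i\in A}y_i$. This element lies in column $hq-|A|$ and has total degree $hq+d_A+2p\delta$.

The classes $v$ and $b$ are permanent cycles. A differential on $y_i$ lands in a positive column, in total degree $2i\le q$. The only basis element in a positive column with total degree at most $q$ is $v$. Since the abutment is zero, the only nonzero differential is $d_{q+1}$, and it is determined by $d_{q+1}y_{p-1}=v$ up to a unit. Its cycles, which equal its boundaries, are spanned by the basis elements with $A\subset\{1,\dots,p-2\}$. Let $\mathcal Z^s$ denote the cycles in column $s$.

The spectral sequence of $\Phi^j$ agrees with $\hat E_2$ in columns $s>j$. Its column $j$ is torsion-free and maps onto column $j$ of $\hat E_2$. Hence the torsion of $H^*(\Phi^j)$ is its part of filtration greater than $j$, and
$$\operatorname{gr}\operatorname{tors}H^*(\Phi^j)=\bigoplus_{j<s\le j+q}\mathcal Z^s.\tag{8}$$
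This torsion is killed by $p$, by transfer.

For $j\ge1$, consider $\iota_j:H^*(\Phi^j)\to H^*(\Phi^0)\to\mathcal H$. By (8), its cokernel and its kernel on torsion have associated graded groups
$$\bigoplus_{0<s\le q,\ s<j}\mathcal Z^s\qquad\text{and}\qquad\bigoplus_{\max(j,q)<s\le j+q}\mathcal Z^s,\tag{9}$$
respectively.

**Claim.** Every $x$ in this kernel is $\beta y$ for some mod $p$ class $y$ with $\iota_j(y)=0$.

Put $j'=\max(j,q)$. The class $x$ comes from a torsion class of $H^*(\Phi^{j'})$, which equals $\beta y$ for some $y\in H^*(\Phi^{j'}/p)$. The mod $p$ Tate spectral sequence is free over the integral one on $1$ and $\eta$. So $H^*(\Phi^0/p)$ vanishes in filtration greater than $q$. Its filtration $q$ is $\mathcal Z^q\oplus\eta\mathcal Z^1=\mathcal Z^q$, which consists of reductions of classes from $H^*(\Phi^q)$. If $j'>q$, then $y$ already maps to zero. If $j'=q$, subtract such a reduction from $y$. This proves the claim.

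### The groups $SU(p)$ and $G_2$

Here $T$ is the maximal torus of $SU(p)$ and $Z\cong\mathbb Z/p$. Consider the restriction $\tilde C^*(T)\to\tilde C^*(Z)$ in the derived category of $\mathbb Z_pW$. Its cone is perfect, because the isotropy groups on $T\setminus Z$ have order prime to $p$.

Let $g$ be a primitive root mod $p$. The power map $t\mapsto t^g$ acts on $H^j(T)$ by $g^j$. These eigenvalues are distinct mod $p$ for $1\le j\le p-1$, and each of their residues occurs exactly once in $\tilde H^0(Z)$. The power map generates a finite $\mathbb Z_p$-algebra of endomorphisms of the restriction arrow. Its idempotents split that arrow into arrows
$$H^j(T)[-j]\to\mathbb Z_p\qquad(1\le j\le p-1),$$
each with perfect cone. For $G_2$, the element $-1\in\Omega$ acts on both ends by $(-1)^j$.

Add the identity arrow for $j=0$, and take $n$-fold tensor products. This writes $C^*(T^n)\to C^*(F)$ as a direct sum, with $g_j$ arrows of the form $M[-j]\to\mathbb Z_p$ for each $j$. Each $M$ is a lattice, and each cone is perfect.

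For $j\ge1$, such an arrow is represented by a map $M\to M_j$. This map is a stable isomorphism because the cone is perfect. So, up to projective summands in degree $j$, the arrow is $Q^{\ge j}\to Q^{\ge0}$. Projective summands contribute torsion-free groups on which $\rho_L$ vanishes. The summand $j=0$ contributes nothing to (4), by (3).

Thus the ends of (4) are given by the $\Omega$-invariants of $g_j$ copies of (9), summed over $j\geq1$. The sequence (4) splits by the claim.

Fix $A$ and $\delta$. The cokernel in (9) contains $vy_Ab^\delta$ exactly when $j+|A|>q$. There is one $h$ with $j<hq-|A|\le j+q$, namely $h=1+\lfloor(j+|A|)/q\rfloor$. The element $v^hy_Ab^\delta$ lies in the kernel exactly when $h\ge2$. Together these give $f_{j,A}$, which proves the formula for $SU(p)$.

For $G_2$, the element $-1$ acts by $-1$ on $y_1$ and on $b$. So the invariants are the terms with $j+|A|+\delta$ even. This proves the formula for $G_2$.

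### The group $PU(p)$

Now $F$ is a point. The power map again shows that $C^*(T)\simeq\bigoplus_jH^j(T)[-j]$. Each $H^j(T)$ is dual to the corresponding lattice for $SU(p)$, so it is stably isomorphic to $M_{-j}$. Up to projective summands, $C^*(T^n)$ is therefore a sum of $g_j$ copies of $M_{-j}[-j]\simeq Q^{\ge-j}[-2j]$ for each $j$.

The map $\rho$ vanishes on the summands with $j\ge1$. It maps the torsion of the summand $j=0$ isomorphically onto $\mathcal H$. Hence
$$\operatorname{tors}H^*(X)\cong\bigoplus_{j\ge1}\big(\operatorname{tors}H^*(\Phi^{-j})\langle2j\rangle\big)^{\oplus g_j},$$
and (8) gives the stated formula. This completes the proofs of Theorem B and the Main Theorem. ∎

## 6. Proof of Theorem C

Put $l=m-p<p$. We have $\Omega=\Sigma_l$, $R=\mathbb F_p[a,b,z_1,\dots,z_l]$ and $\Lambda_0=E^{\otimes l}$. The universal Chern classes $C_1,\dots,C_m$, which generate $S^W$, act on $R$ through
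$$\textstyle 1+\sum_iC_i=(1+a+b)\prod_h(1+z_h).$$

In $R^\Omega$, the relations $C_1=\dots=C_l=C_p=0$ eliminate $b$ and the symmetric functions of the $z_h$, leaving $\mathbb F_p[a]$. The total Chern class becomes $1+a$, $(1+a)(1-a)$ or $(1+a+a^2)(1+a)$, for $\nu=1,2,3$ respectively. In each case it equals $1\pm a^\nu$.

So $\operatorname{Tor}(R^\Omega/a^k)$ is the Koszul homology of $\mathbb F_p[a]/(a^k)$ on the element $a^\nu$ and $p-2$ zero elements. Its Poincaré polynomial in total degree is
$$\frac{1-t^{q\min(k,\nu)}}{1-t^q}\,\big(1+t^{q\max(k,\nu)-1}\big)\,\Pi,$$
and the first factor is the contribution of $\operatorname{Tor}_0$.

Since $l<p$, the module $(R\otimes\Lambda_0)^\Omega$ is free over $R^\Omega$. By Baird's theorem, its generators are counted by $P_{U(l)}$. The formula for $\tau$ now follows from Theorem A, once we know that $\Theta$ is onto. The statement for $SU(m)$ follows because $SU(m)\times S^1$ and $U(m)$ have the same $p$-local root datum.

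**Surjectivity.** We show that $\rho:H^*_G(Y)\to(a\mathcal R)^\Omega$ is onto. By graded Nakayama, we may work in $M=(a\mathcal R)^\Omega\otimes_{S^W}\mathbb Z_p$. Let $M^i$ be the image of $(a^i\mathcal R)^\Omega$ in $M$. Then $M^{\nu+1}=0$. The quotient $M^i/M^{i+1}$ is spanned by the classes $a^ie\gamma$ with $e\in E$ and $\gamma\in(\mathbb F_p[z_1,\dots,z_l]\otimes\Lambda_0)^\Omega$.

Let $s_k(e)\in H^*_G(Y)$ be the transfer, from $\Sigma_{m-1}$ to $\Sigma_m$, of the class $x_1^ke$ pulled back from the first coordinate. Write $e_{(h)}$ for $e$ placed in the $h$th factor of $\Lambda_0$. The double coset formula and Lemma 3(2) give
$$\tilde\lambda(s_k(e))=\sum_hz_h^ke_{(h)},\qquad\rho(s_k(e))=-(x_1^k+\dots+x_p^k)\,e.$$
Since $l!$ is invertible, the power sums $\sum_hz_h^ke_{(h)}$ generate the ring of invariants. So every $\gamma$ as above equals $\tilde\lambda(y)$ for some $y\in H^*_G(Y)$.

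Let $i\in\{1,2\}$ and $s=s_{i(p-1)}(e)$. Newton's identities give $\rho(s)=\pm a^ie$. The quotient $R/(a,S^W_+)$ is the coinvariant algebra of $\Sigma_l$, in which $z_h^{p-1}=0$. Hence $\tilde\mu(s)\in a^i\mathcal R+S_+^W\mathcal R$, and
$$\rho(sy)=\rho(s)\tilde\lambda(y)+\tilde\mu(s)\rho(y)\equiv\pm a^ie\gamma\pmod{M^{i+1}}.$$
This proves surjectivity when $\nu\le2$.

For $(p,m)=(2,3)$, it remains to show that $M^3=a^3(E\otimes E)$ lies in the image. Let $[e,e']$ be the class of $a^3e\otimes e'$ in the cokernel. Apply $\rho$ to the transfer of $x_1^2x_2\otimes e\otimes e'\otimes e''$ from $BT\times T^n$. Since $ab=a^2z_1=az_1^2=a^3$ in $M$, we obtain
$$[ee',e'']+[ee'',e']+[e'e'',e]=0.$$
Setting $e''=1$ gives $[e,e']+[e',e]=[ee',1]$. Applying this to the last two terms of the relation gives
$$[ee',e'']=[e,e'e'']+[e',ee''].$$
Now $[e,e']=0$ whenever $\deg e\le1$, because $J$ lies in the image of $\rho$. By induction on $\deg e$, all the classes $[e,e']$ vanish. ∎

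## 7. A question of Adem, Gómez and Gritschacher

In [AGG], the space $\operatorname{Hom}(\mathbb Z^n,U(m))_+$ is split stably after inverting $m!$. The authors ask whether its integral homology is nevertheless the direct sum of the homologies of the summands.

**Corollary.** It is not, for $(n,m)=(3,2)$.

*Proof.* Let $C_j(\mathfrak u_2)$ be the space of commuting $j$-tuples in $\mathfrak u_2$. The summands include three copies of $C_2(\mathfrak u_2)^+$ and one copy of $C_3(\mathfrak u_2)^+$. The space $C_j(\mathfrak u_2)^+$ is the $(j+1)$-fold suspension of $(S^2\times S^{j-1})/\pm1$.

For $j=2$ this quotient is a closed nonorientable $3$-manifold, so its $H_2$ contains $\mathbb Z/2$. For $j=3$ it has $H_1=\mathbb Z/2$. So the proposed direct sum contains $(\mathbb Z/2)^4$ in degree $5$.

But Theorem C gives $\tau=3t^6+t^7$. Hence the torsion of $H_5(\operatorname{Hom}(\mathbb Z^3,U(2));\mathbb Z)$ is $(\mathbb Z/2)^3$. ∎

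## References

* [AGG] A. Adem, J. M. Gómez, S. Gritschacher, *A stable splitting for spaces of commuting elements in unitary groups*, arXiv:2404.09229.
* [B] T. Baird, *Cohomology of the space of commuting $n$-tuples in a compact Lie group*, Algebr. Geom. Topol. 7 (2007), 737–754.
* [BJS] T. Baird, L. Jeffrey, P. Selick, *The space of commuting $n$-tuples in $SU(2)$*, arXiv:0911.4953.
* [Bo] A. Borel, *Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes*, Tôhoku Math. J. 13 (1961); and *Sur la cohomologie des espaces fibrés principaux et des espaces homogènes de groupes de Lie compacts*, Ann. of Math. 57 (1953).
* [C] M. C. Crabb, *Spaces of commuting elements in $SU(2)$*, Proc. Edinb. Math. Soc. 54 (2011).
* [F] E. Friedlander, *Étale Homotopy of Simplicial Schemes*, Ann. of Math. Studies 104, 1982.
* [G] S. Gritschacher, *The equivariant cohomology ring of the representation variety $\operatorname{Hom}(\mathbb Z^2,\mathrm{GL}_n(\mathbb C))$*, arXiv:2601.00683.
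* [GH] S. Gritschacher, C. Hone, *Torsion primes for spaces of commuting elements in Lie groups*, arXiv:2608.21191.
* [GJ] L. Guerra, S. Jana, *Cohomology of complete unordered flag manifolds*, arXiv:2309.00429.
* [KT] D. Kishimoto, M. Takeda, *Torsion in the space of commuting elements in a Lie group*, arXiv:2103.11662.
* [RS] D. Ramras, M. Stafa, *Hilbert–Poincaré series for spaces of commuting elements in Lie groups*, arXiv:1704.05793.
* [TS] E. Torres-Giese, D. Sjerve, *Fundamental groups of commuting elements in Lie groups*, arXiv:math/0609375.
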